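\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\def\bbq{\mathbb{Q}}
\def\frakS{\mathfrak{S}}
\def\bs{\backslash}
\def\R{(\mathrm{R})}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\spr}{sp}

\begin{document}
\title[Zeta functions on infra-solvmanifolds without averaging]
{The Nielsen and Reidemeister zeta functions on infra-solvmanifolds of type $\R$ without averaging formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fel'shtyn and Lee on the Nielsen and Reidemeister zeta functions of a map on an infra-solvmanifold of type $\R$: the explicit rational expression, the functional equation and the value of the radius of convergence. The proof uses no averaging formula, no fibration and no decomposition of the holonomy representation. It rests on the fact that the displacement $x\mapsto x^{-1}G(x)$ of an affine map $G$ has constant Jacobian.
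\end{abstract}
\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Let $f$ be a self-map of a closed connected manifold $M$, with universal covering $\pi:\tilde M\to M$ and deck group $\Pi$. Each lift $G:\tilde M\to\tilde M$ of $f$ determines a \emph{fixed point class} $\pi(\fix G)$, possibly empty, whose fixed point index we write as $\ind(f,G)$. Both depend only on the $\Pi$-conjugacy class of $G$. The \emph{Reidemeister number} $R(f)$ counts all conjugacy classes of lifts, and the \emph{Nielsen number} $N(f)$ counts those of nonzero index. The sum of the indices of all classes is the \emph{Lefschetz number} $L(f)$; see \cite{Jiang}. The iterates of $f$ give the zeta function
$$
N_f(z)=\exp\left(\sum_{k=1}^\infty\frac{N(f^k)}{k}z^k\right),
$$
and in the same way $L_f(z)$ and $R_f(z)$. The last one is defined only if every $R(f^k)$ is finite. The Lefschetz zeta function is always rational, because
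\begin{equation}\label{Lef}
L_f(z)=\prod_i\det\bigl(I-zf^*|H^i(M;\bbq)\bigr)^{(-1)^{i+1}}.
\end{equation}

For the early work on the rationality of the other two functions we refer to \cite{Fel}. Dekimpe and Dugardein \cite{DD} expressed $N_f(z)$ on an infra-nilmanifold through two Lefschetz zeta functions, and remarked that their argument extends to infra-solvmanifolds of type $\R$. On these manifolds Fel'shtyn and Lee \cite[Theorems~7.8--7.10]{FL} obtained the rational expression, the functional equation and the radius of convergence for both $N_f(z)$ and $R_f(z)$. This is the result that we prove again.

The known proof has three stages. Special solvmanifolds are treated first, by fibering them over tori \cite{Anosov,KM}, \cite[Theorem~7.2]{FL}. From this one derives averaging formulas for $L(f)$, $N(f)$ and $R(f)$ \cite{LL}, \cite[Theorem~7.4]{FL}. The signs of their terms are then compared in \cite{DD}, using a splitting of the holonomy representation from \cite{DRP} and a lemma on periodic sequences in the holonomy group from \cite{DRM}. Recently Tertooy \cite{T} proved rationality on all infra-solvmanifolds. His theorem, which we do not recover, also builds on the product formula of \cite{KM} and on an averaging formula \cite{DV}.

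Our proof never computes a Nielsen or a Reidemeister number. The first two stages are replaced by one calculation of a Jacobian (Lemma~\ref{Jac}) and its consequences for fixed points (Proposition~\ref{fixed}). The third is replaced by an equality of norms (Lemma~\ref{sign}). The same Jacobian gives the radius of convergence. Apart from textbook material, we use only the general facts stated in Section~\ref{Affine} and Ivanov's entropy inequality.

Several ideas are borrowed. The double covering and the formula in Theorem~\ref{rational} are those of \cite{DD}, and reading an index from the orientation of the expanding directions goes back to Smale \cite{Smale}. Lemma~\ref{Jac} adapts the open orbit argument for Lang's theorem \cite{Lang}; compare \cite{PS} for twisted conjugacy in solvable Lie groups. Removing fixed points by a translation is classical on tori \cite{BBPT}. The count in finite quotients in Proposition~\ref{fixed}(3) is an easy form of an argument of Jabara \cite{Jabara}, and Lemma~\ref{upper} follows Bowen \cite{Bowen}.

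The paper is arranged as follows. Section~\ref{Affine} fixes the notation, and Section~\ref{Fixed} describes the fixed point classes of an affine map. In Section~\ref{Rationality} we prove the rationality and the functional equation (Theorems~\ref{rational} and~\ref{FE}). In Section~\ref{Radius} we find the radius of convergence (Theorem~\ref{radius}). Section~\ref{Further} deduces three further results of \cite{FL}.

\section{Affine maps on infra-solvmanifolds of type $\R$}\label{Affine}

Let $S$ be a connected, simply connected solvable Lie group of dimension $m\ge1$, with Lie algebra $\frakS$. For $e\in S$ and a Lie group endomorphism $E$ of $S$, the \emph{affine map} $(e,E)$ is $x\mapsto eE(x)$. We write $E_*:\frakS\to\frakS$ for the differential of $E$.

Let $\Pi\subset S\rtimes\aut(S)$ be a torsion free group such that $\Gamma=\Pi\cap S$ is a cocompact lattice of $S$ and has finite index in $\Pi$. The closed manifold $M=\Pi\bs S$ is an \emph{infra-solvmanifold of type $\R$} if all $\operatorname{ad}X$, $X\in\frakS$, have only real eigenvalues. For $\alpha\in\Pi$, let $A_\alpha\in\aut(\frakS)$ be the differential of its linear part. These operators form the finite \emph{holonomy group} $\Phi\cong\Pi/\Gamma$. We fix a $\Phi$-invariant inner product on $\frakS$. Then $\Pi$ acts by isometries of the corresponding left invariant metric on $S$.

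Every map $f:M\to M$ is homotopic to a map $\bar f$ induced by an affine map $F=(b,D)$, called an \emph{affine homotopy lift} of $f$ \cite[Theorem~2.2]{LL}. The theorems of \cite{FL} are stated in terms of this lift, and its existence is our only use of type $\R$. The lifts of $\bar f^k$ are the maps $\alpha F^k$ with $\alpha\in\Pi$. There is an endomorphism $\phi$ of $\Pi$ with $F\alpha=\phi(\alpha)F$, and hence
\begin{equation}\label{hol}
D_*A_\alpha=A_{\phi(\alpha)}D_*\qquad(\alpha\in\Pi).
\end{equation}

We need the following standard properties of $S$ and $\Pi$; see \cite{Rag}. The group $S$ has no nontrivial compact subgroup. Since it contains a lattice, its volume form is bi-invariant, and all Jacobians will refer to this form. The lattice $\Gamma$ is polycyclic, so $\Pi$ is finitely generated and residually finite.

For $j\ge|\Phi|$, let $\Lambda_j\subset\Gamma$ be the intersection of all subgroups of $\Pi$ of index at most $j$, and put $\Lambda=\Lambda_{|\Phi|}$. The $\Lambda_j$ are normal of finite index in $\Pi$, and they decrease to $\{1\}$. Taking preimages does not increase the index, so $\phi(\Lambda_j)\subset\Lambda_j$. Therefore
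\begin{equation}\label{inv}
G\Lambda_j\subset\Lambda_jG\qquad\text{for every lift $G$ of $\bar f$.}
\end{equation}

Finally, we use two properties of the index that hold on any closed manifold.
\begin{enumerate}
\item[(H)] If $G_t$ is a lift of a homotopy $g_t$, then $\ind(g_0,G_0)=\ind(g_1,G_1)$ \cite{Jiang}.
\item[(C)] If $g$ is a lift of $f$ to a finite regular covering and $G$ is a lift of $g$, then $\ind(g,G)$ is a positive multiple of $\ind(f,G)$ \cite{Jez}.
\end{enumerate}
To see (C), use (H) to make $\fix f$ finite. The covering preserves local indices and maps the class of $g$ onto the class of $f$. The fibers of this map are the orbits of the centralizer of $G$ in $\Pi$, and they all have the same size.

\section{The fixed point classes of an affine map}\label{Fixed}

An endomorphism $E$ of $S$ defines a volume preserving right action of $S$ on itself,
$$
s\cdot x=\theta_s(x)=x^{-1}sE(x).
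$$
For $G=(e,E)$, the orbit map $\theta_e$ is the displacement $x\mapsto x^{-1}G(x)$.

\begin{Lemma}\label{Jac}
Every $\theta_s$ has the constant Jacobian $\det(E_*-I)$. If this number is nonzero, then every $\theta_s$ is a diffeomorphism of $S$.
\end{Lemma}

\begin{proof}
Let $J(s)$ be the Jacobian of $\theta_s$ at $1$. We have
$$
\theta_s(xy)=\theta_s(x)\cdot y,\qquad \theta_s(xy)=\theta_{s\cdot x}(y).
$$
Differentiating the first identity at $x=1$ shows that $\theta_s$ has Jacobian $J(s)$ everywhere. Differentiating the second at $y=1$ then gives $J(s\cdot x)=J(s)$.

Suppose that $J$ takes a value $c\ne0$. The closed set $J^{-1}(c)$ is a union of orbits, each of which is open by the inverse function theorem. As $S$ is connected, this set is all of $S$ and is a single orbit. So each $\theta_s$ is the quotient map by a discrete stabilizer. It is thus a covering of the simply connected space $S$, hence a diffeomorphism.

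Whether or not such a value $c$ exists, $J$ is constant, and $J(1)=\det(E_*-I)$.
\end{proof}

We call $(e,E)$ \emph{nondegenerate} if $\det(I-E_*)\ne0$. If $G=(e,E)$ fixes a point $x$, then
\begin{equation}\label{local}
G(xy)=xE(y)\qquad(y\in S).
\end{equation}
Hence $G$ is nondegenerate exactly when $x$ is a nondegenerate fixed point in the usual sense.

\begin{Prop}\label{fixed}
Let $f:M\to M$ be induced by an affine map, and let $G=(e,E)$ be a lift of $f$.
\begin{enumerate}
\item If $G$ is nondegenerate, then it has exactly one fixed point, and $\ind(f,G)=\sgn\det(I-E_*)$.
\item If $G$ is degenerate, then $\ind(f,G)=0$.
\item If $R(f)<\infty$, then $G$ is nondegenerate.
\end{enumerate}
Thus $N(f)$ is the number of nondegenerate fixed points of $f$, and $L(f)$ is the sum of their indices. If $R(f)<\infty$, then $R(f)=N(f)$.
\end{Prop}

\begin{proof}
(1) The set $\fix G=\theta_e^{-1}(1)$ is one point by Lemma~\ref{Jac}, and \eqref{local} gives its index.

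(2) By Lemma~\ref{Jac} and Sard's theorem, $\theta_e$ omits some value $s$. Choose a path $s_t$ in $S$ from $1$ to $s$. By \eqref{inv}, the maps $G_t(x)=G(x)s_t^{-1}$ induce a homotopy $g_t$ on $\Lambda\bs S$. The map $G_1$ has no fixed point, so $\ind(g_0,G)=0$ by (H). Now apply (C).

(3) The lifts in $\Lambda G$ are the maps $(s,E)$ with $s\in\Lambda e$. By \eqref{inv}, $\Lambda$ acts on them by conjugation, and $\lambda^{-1}(s,E)\lambda=(s\cdot\lambda,E)$. Since $R(f)$ and $[\Pi:\Lambda]$ are finite, $\Lambda e$ consists of finitely many $\Lambda$-orbits, say those of $s_1,\dots,s_r$.

Again by \eqref{inv}, we get an action of the finite group $\Lambda/\Lambda_j$ on the set $\Lambda_j\bs\Lambda e$. This set has the same size as the group and has at most $r$ orbits. So for each $j$, some $\Lambda_js_i$ has a stabilizer of order at most $r$. But an infinite subgroup of $\Lambda$ has more than $r$ elements modulo $\Lambda_j$ for all large $j$. Hence one of the $s_i$, which we call $s$, has finite stabilizer in $\Lambda$.

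Let $H$ be the stabilizer of $s$ in $S$, and write $S=\Lambda K$ with $K$ compact. If $\lambda x\in H$ with $\lambda\in\Lambda$ and $x\in K$, then $s\cdot\lambda$ lies in the finite set $\Lambda e\cap(s\cdot K^{-1})$. This leaves finitely many possibilities for $\lambda$. So $H$ is compact, and therefore trivial. The orbit map $\theta_s$ is then an immersion, and Lemma~\ref{Jac} gives $\det(I-E_*)\ne0$.
\end{proof}

\section{Rationality of the zeta functions and their functional equation}\label{Rationality}

From now on $f$ is any self-map of $M$, with affine homotopy lift $F=(b,D)$. Let $p$ and $n$ count, with multiplicity, the eigenvalues of $D_*$ in $(1,\infty)$ and in $(-\infty,-1)$, respectively. Put
$$
\sigma_k=(-1)^{p+n+kn}.
$$
For a linear operator $T$ on $\frakS$, let $W(T)$ be the sum of its real generalized eigenspaces for the eigenvalues of modulus at most $1$. Equivalently,
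$$
W(T)=\Bigl\{v\in\frakS\ \Big|\ \limsup_{j\to\infty}\|T^jv\|^{1/j}\le1\Bigr\}.
$$
Let $W=W(D_*)$. A bar over an operator will denote the operator induced on $\frakS/W$. Determinants on the zero space are $1$.

\begin{Lemma}\label{sign}
The subspace $W$ is $\Phi$-invariant. The character $\chi(\alpha)=\det\bar A_\alpha\in\{\pm1\}$ of $\Pi$ satisfies $\chi\circ\phi=\chi$, and
$$
\sigma_k\,\chi(\alpha)\det(I-A_\alpha D_*^k)\ge0\qquad(\alpha\in\Pi,\ k\ge1).
$$
\end{Lemma}

\begin{proof}
Let $T=A_\alpha D_*^k$. By \eqref{hol}, $D_*^jA_\alpha\in\Phi D_*^j$ and $T^j\in\Phi D_*^{kj}$. As $\Phi$ preserves the norm,
$$
\|D_*^jA_\alpha v\|=\|D_*^jv\|,\qquad\|T^jv\|=\|D_*^{kj}v\|.
$$
Hence $A_\alpha W=W$ and $W(T)=W$. Since $\bar D_*$ is invertible, taking determinants on $\frakS/W$ in \eqref{hol} gives $\chi\circ\phi=\chi$.

The eigenvalues of $T|_W$ have modulus at most $1$, so $\det(I-T|_W)\ge0$. Those of $\bar T$ have modulus greater than $1$, so $\det(tI-\bar T)\ne0$ for $0\le t\le1$. Thus $\det(I-\bar T)$ has the sign of
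$$
\det(-\bar T)=(-1)^{\dim\frakS/W}\chi(\alpha)(\det\bar D_*)^k.
$$
The nonreal eigenvalues of $\bar D_*$ come in conjugate pairs, so this sign is $\sigma_k\chi(\alpha)$.
\end{proof}

Let $\Pi_+=\ker\chi$, which is the subgroup so named in \cite{DD,FL}. It contains $\Gamma$, has index at most $2$ in $\Pi$, and is $\phi$-invariant. So $F$ induces a map $f_+$ on $M_+=\Pi_+\bs S$.

\begin{Thm}[{\cite[Theorem~4.5]{DD}, \cite[Theorem~7.8]{FL}}]\label{rational}
For every self-map $f$ of an infra-solvmanifold $\Pi\bs S$ of type $\R$, the function $N_f(z)$ is rational. Namely,
$$
N_f(z)=\begin{cases}
L_f((-1)^nz)^{(-1)^{p+n}}&\text{if $\Pi=\Pi_+$,}\\[4pt]
\left(\dfrac{L_{f_+}((-1)^nz)}{L_f((-1)^nz)}\right)^{(-1)^{p+n}}&\text{if $\Pi\ne\Pi_+$.}
\end{cases}
$$
If $R_f(z)$ is defined, then it equals $N_f(z)$.
\end{Thm}

\begin{proof}
By homotopy invariance we may take $f=\bar f$, so that Proposition~\ref{fixed} applies to $f^k$ and to $f_+^k$. This already proves the last assertion.

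Let $x$ be a nondegenerate fixed point of $f^k$. Each $\tilde x\in S$ over $x$ is fixed by a unique lift $\alpha F^k$, and by Lemma~\ref{sign} the index of $x$ is $\sigma_k\chi(\alpha)$. In particular $\chi(\alpha)$ depends only on $x$. Let $N_\pm$ be the number of such points $x$ with $\chi(\alpha)=\pm1$. Then
$$
N(f^k)=N_++N_-,\qquad L(f^k)=\sigma_k(N_+-N_-).
$$
If $\Pi=\Pi_+$, then $N_-=0$, and so $N(f^k)=\sigma_kL(f^k)$.

If $\Pi\ne\Pi_+$, then $f_+^k$ fixes both points of $M_+$ over $x$ when $\chi(\alpha)=1$, and neither of them otherwise. Thus $L(f_+^k)=2\sigma_kN_+$, and
$$
N(f^k)=\sigma_k\bigl(L(f_+^k)-L(f^k)\bigr).
$$
Since $\sigma_kz^k=(-1)^{p+n}((-1)^nz)^k$, the formula follows in both cases. Rationality follows from \eqref{Lef}.
\end{proof}

\begin{Thm}[{Functional equation, \cite[Theorem~7.9]{FL}}]\label{FE}
Suppose moreover that $M$ is orientable and that $f$ has degree $d\ne0$. Then there is a constant $\epsilon\in\bbq^\times$, equal to $\pm1$ if $|d|=1$, such that
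$$
N_f\left(\frac1{dz}\right)=\epsilon\,N_f(z)^{(-1)^m}.
$$
The same equation holds for $R_f(z)$ if it is defined.
\end{Thm}

\begin{proof}
We use the usual duality argument, as in \cite{FL}. Let $g$ be $f$ or $f_+$. It has degree $d$, because $M_+\to M$ has nonzero degree. Let $T_i$ be the action of $g$ on rational cohomology in degree $i$, and let $\beta_i$ be the $i$th Betti number.

By Poincar\'e duality, $T_i$ is invertible and $T_{m-i}$ is adjoint to $dT_i^{-1}$. Hence the integers $\delta_i=\det T_i$ satisfy $\delta_i\delta_{m-i}=d^{\beta_i}$, and
$$
\det\left(I-\frac{T_i}{dz}\right)=(-dz)^{-\beta_i}\,\delta_i\,\det(I-zT_{m-i}).
$$
We have $\sum(-1)^i\beta_i=0$, since the finite cover $\Gamma\bs S$ is parallelizable. So \eqref{Lef} gives
$$
L_g\left(\frac1{dz}\right)=c_g\,L_g(z)^{(-1)^m},\qquad c_g=\prod_i\delta_i^{(-1)^{i+1}},
$$
where $c_g=\pm1$ if $|d|=1$. Replace $z$ by $(-1)^nz$ and apply Theorem~\ref{rational}. We obtain $\epsilon=c_f^{(-1)^{p+n}}$ if $\Pi=\Pi_+$, and $\epsilon=(c_{f_+}/c_f)^{(-1)^{p+n}}$ otherwise.
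\end{proof}

\begin{Rmk}
The condition $d\ne0$ is implicit in \cite{FL}, since the equation has no meaning without it. The constant is written there as $\epsilon^{(-1)^{p+n}}$ or $\epsilon^{-1}$, which is only a change of notation.
\end{Rmk}

\section{Asymptotic Nielsen numbers, entropy and the radius of convergence}\label{Radius}

Put $N^\infty(f)=\max\{1,\limsup_kN(f^k)^{1/k}\}$, and let $h(g)$ denote the topological entropy of $g$. Ivanov's inequality \cite{I} states that $h(g)\ge\log N^\infty(g)$ for every self-map $g$ of a compact connected polyhedron. We compare both sides with the spectral radius
$$
\Delta=\spr\Bigl(\bigwedge D_*\Bigr)=\prod_\lambda\max\{1,|\lambda|\},
$$
where $\lambda$ runs over the eigenvalues of $D_*$ with multiplicity.

\begin{Lemma}\label{lower}
There is $c>0$ such that $N(f^k)\ge c\,|\det(I-D_*^k)|$ for all $k\ge1$.
\end{Lemma}

\begin{proof}
We may assume that the determinant is nonzero. Let $r$ be the diameter of $\Gamma\bs S$, and let $B\subset S$ be the closed ball of radius $r$ about $1$. By the choice of $r$, the sets
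$$
U_G=\{x\mid\dist(x,G(x))\le r\}=\{x\mid x^{-1}G(x)\in B\},\qquad G\in\Gamma F^k,
$$
cover $S$. By Lemma~\ref{Jac}, each has volume $\vol B/|\det(I-D_*^k)|$. These lifts $G$ are nondegenerate, so they lie in at most $N(f^k)$ conjugacy classes. Since $\Pi$ acts by isometries, conjugate lifts give sets with the same image in $M$. Therefore
\[
\vol M\le N(f^k)\,\frac{\vol B}{|\det(I-D_*^k)|}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{upper}
We have $h(\bar f)\le\log\Delta$.
\end{Lemma}

\begin{proof}
Let $t>0$ be so small that for every $x\in S$, the map $v\mapsto\pi(x\exp v)$ embeds the ball $\|v\|\le t$ in $M$ and shrinks volumes by a factor of at most $2$. Put
$$
V_k=\{v\in\frakS\mid\|D_*^jv\|\le t\text{ for }0\le j<k\}.
$$
We have $F^j(x\exp v)=F^j(x)\exp(D_*^jv)$ and $\dist(1,\exp v)\le\|v\|$. So the sets $\pi(x\exp V_k)$ are disjoint as $\pi(x)$ runs over a $(k,2t)$-separated set for $\bar f$. Such a set therefore has at most $2\vol M/\vol V_k$ points.

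Given $\eta>0$, the set $V_k$ contains a product of balls of radii $c\max\{1,|\lambda|+\eta\}^{-k}$ in the real generalized eigenspaces of $D_*$, with $c>0$ independent of $k$. Hence $h(\bar f)\le\sum_\lambda\log\max\{1,|\lambda|+\eta\}$. Let $\eta\to0$.
\end{proof}

\begin{Thm}[{\cite[Theorem~7.10]{FL}}]\label{radius}
Let $f$ be a self-map of an infra-solvmanifold of type $\R$, and put $h=\inf\{h(g)\mid g\simeq f\}$. The radius of convergence $\rho$ of $N_f(z)$, and of $R_f(z)$ if it is defined, satisfies $\rho\ge\exp(-h)>0$. If $1$ is not an eigenvalue of $D_*$, then $h=h(\bar f)$ and
$$
\frac1\rho=N^\infty(f)=\exp h(\bar f)=\spr\Bigl(\bigwedge D_*\Bigr).
$$
\end{Thm}

\begin{proof}
A power series with nonnegative coefficients has the same radius of convergence as its exponential, so $1/\rho=\limsup_kN(f^k)^{1/k}$. Ivanov's inequality and Lemma~\ref{upper} give
$$
1/\rho\le N^\infty(f)\le\exp h\le\exp h(\bar f)\le\Delta,
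$$
which proves the first assertion.

Now suppose that $1$ is not an eigenvalue. By recurrence of rotations of a torus, there is a sequence $k\to\infty$ along which $\lambda^k\to\lambda$ for all eigenvalues $\lambda$ of modulus $1$. Along this sequence
$$
\frac{|\det(I-D_*^k)|}{\Delta^k}\longrightarrow\prod_{|\lambda|=1}|1-\lambda|>0.
$$
By Lemma~\ref{lower}, $1/\rho\ge\Delta$, so all the inequalities above are equalities.
\end{proof}

\section{The Artin--Mazur zeta function, Gauss congruences and homeomorphisms}\label{Further}

The following results of \cite[Sections~8, 9 and 11]{FL} also follow from Proposition~\ref{fixed}.

\begin{Cor}
Let $f$ be a self-map of an infra-solvmanifold $M$ of type $\R$.
\begin{enumerate}
\item The Artin--Mazur zeta function of $\bar f$, which counts the isolated fixed points of the iterates, equals $N_f(z)$.
\item If $R_f(z)$ is defined, then $k$ divides $\sum_{j\mid k}\mu(j)R(f^{k/j})=\sum_{j\mid k}\mu(j)N(f^{k/j})$ for all $k\ge1$, where $\mu$ is the M\"obius function.
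\item If $R_f(z)$ is defined and $f$ is a homeomorphism, then $M$ is an infra-nilmanifold.
\end{enumerate}
\end{Cor}

\begin{proof}
(1) By \eqref{local}, a nonempty fixed point set of $(e,E)$ is a coset of the closed subgroup $\fix E$, whose Lie algebra is $\ker(I-E_*)$. So a fixed point is isolated exactly when it is nondegenerate.

(2) All fixed points of all $\bar f^k$ are nondegenerate, so $R(f^k)=N(f^k)=\#\fix\bar f^k$. The sum counts the points of least period $k$, and these fall into orbits of length $k$.

(3) The map $\bar f$ has nonzero degree modulo $2$, so it is onto. Its differential has the rank of $D_*$ everywhere, so $D_*$ is invertible by Sard's theorem. Every $F^k$ is nondegenerate, so no eigenvalue of $D_*$ is a root of unity. By Jacobson's theorem \cite{Jacobson}, a Lie algebra with such an automorphism is nilpotent.
\end{proof}

\end{document}
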